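# Degrees of Freedom of Noncoherent MIMO Channels with Band-Limited Fading of Arbitrary Bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity pre-log of the noncoherent MIMO channel with stationary Rayleigh fading is studied for $M$ transmit antennas, $N$ receive antennas and any normalized Doppler bandwidth $\mu$. Counting equations and unknowns suggests the value $\max_{m\le M}\min\{m,N(1-m\mu)\}$. It is shown that this value is the pre-log for every $\mu$ if and only if $M\le2$ or $N\le4$. For all other arrays it is exceeded, on an interval of bandwidths, by varying the power of one antenna with a period proportional to the logarithm of the SNR. For all parameters the pre-log is within less than one of $\min\{M,N/(1+N\mu)\}$, and the difference vanishes as $N$ grows with $N\mu$ fixed. The converse uses a symmetry analogous to that of linear operator channels over finite fields.

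## I. Introduction

A noncoherent MIMO channel with input $X_t\in\mathbb C^{1\times M}$ and output $Y_t\in\mathbb C^{1\times N}$ at time $t$ is given by
$$Y_t=X_tH_t+Z_t. \tag{1}$$
The noise has i.i.d. $\mathcal{CN}(0,1)$ entries. The entries of $(H_t)$ are independent copies of a stationary, circularly symmetric Gaussian process of unit variance. Input, fading and noise are independent, and neither terminal observes the fading.

The spectral density $S$ of the fading vanishes outside an interval of length $\mu\in(0,1)$, and is bounded away from zero on compact subsets of its interior. The flat spectrum and the Clarke–Jakes spectrum are examples. With natural logarithms, the capacity and its *pre-log* are
$$C(\rho)=\lim_{T\to\infty}\frac1T\sup_{\|X_t\|^2\le\rho}I(X_1^T;Y_1^T),\qquad \Pi=\lim_{\rho\to\infty}\frac{C(\rho)}{\log\rho}.$$
Our lower bounds hold for the lower limits and our upper bounds for the upper limits. An average power constraint gives the same pre-log (Appendix B).

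For fading that is constant over independent blocks, the pre-log was found by Zheng and Tse [2]. For the channel (1), Lapidoth [3] proved $\Pi=1-\mu$ when $M=N=1$, and Koch and Lapidoth [4] extended this to $N=1$ and any $M$. Etkin and Tse [5] showed that $m(1-m\mu)$ is achievable with $m$ antennas at each end. Salim and Slock [6] stated a converse of the same form, which Theorem 3 below contradicts already for $M=1$, $N=2$. Later papers list the pre-log for $N\ge2$ as unknown [7], [8], [9].

More is known when the fading varies inside independent blocks of fixed length. Morgenshtern *et al.* [8] discovered that additional receive antennas can raise the pre-log of such channels. Koliander *et al.* [9], [10] and Karzand and Zheng [11] obtained related results for several transmit antennas. These works compare equations with unknowns. In (1), $m$ active antennas give $N$ equations per symbol in $m$ data unknowns and $Nm\mu$ fading unknowns. This suggests the value
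$$\Pi_0=\max_{1\le m\le\min\{M,N\}}\min\{m,\;N(1-m\mu)\}. \tag{2}$$

However, a stationary channel has no fixed block length, and its input can vary on a time scale that grows with $\rho$. Dimension counting does not account for such inputs. We therefore ask when (2) is the pre-log, and how much can be gained when it is not.

A finite-field analogue of (1) is the channel $Y=XH$ analyzed by Yang, Ho, Meng and Yang [1]. That channel commutes with invertible row operations. They use this symmetry to bound entropies by the sizes of orbits, which depend only on ranks. The channel (1) commutes, apart from its noise, with the *diagonal* row operations. We introduce a generalized rank suited to this smaller group and show that it bounds the output entropy (Theorem 1). Choosing the best point of the orbit gives our upper bounds (Theorem 2).

We then show that $\Pi_0$ is achievable (Theorem 3), and obtain a further bound by modulating the power of antenna $m+1$ (Theorem 4). The converse and the modulation gain are both governed by the sign of $m(N-m)-N$. It follows that $\Pi=\Pi_0$ for all $\mu$ exactly when $M\le2$ or $N\le4$ (Theorem 5). For large arrays, we determine $\Pi$ up to a vanishing additive error (Theorem 6).

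Section II collects the analytic tools, and Section III develops the symmetry properties. Upper and lower bounds are derived in Sections IV and V and compared in Section VI.

## II. Preliminaries

Throughout, $L=\log\rho$, and $\mathcal P_k$ is the space of complex polynomials of degree less than $k$.

### A. Functions on the Circle

Identify $\theta\in\mathbb R/\mathbb Z$ with $z=e^{2\pi\mathrm i\theta}$, and write $\int$ for the mean over the circle. For real functions with Fourier coefficients $\hat u_j,\hat v_j$, define
$$\langle u,v\rangle=\operatorname{Re}\sum_{j\ge1}j\,\hat u_j\overline{\hat v_j},\qquad \|u\|_+^2=\langle u,u\rangle,\qquad \|u\|_-^2=\sum_{j\ge1}\frac{|\hat u_j|^2}{j}.$$
Let $\mathcal H$ be the Sobolev space with squared norm $\hat u_0^2+\|u\|_+^2$. Bounded sequences in $\mathcal H$ have subsequences converging in $L^2$, and $\|\cdot\|_+$ is lower semicontinuous under this convergence. The identity
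$$\langle u,v\rangle=\frac12\iint\frac{(u(z)-u(z'))(v(z)-v(z'))}{|z-z'|^2}$$
shows that pointwise maxima and minima map bounded subsets of $\mathcal H\times\mathcal H$ to bounded subsets of $\mathcal H$. It also gives
$$\langle u,v\rangle\le0\quad\text{if }u,v\ge0\text{ and }uv=0. \tag{3}$$

Write a real trigonometric polynomial as $u=2\operatorname{Re}u_+$, with $u_+$ a polynomial in $z$. Truncating the exponential series of $e^{Lu_+}$ after a large multiple of $L$ terms gives a polynomial $q_u$ of degree $O(L)$ such that $q_ue^{-Lu_+}\to1$ uniformly on $|z|\le2$. Put $\mathsf e_u=|q_u|^2$. Then $\log\mathsf e_u-Lu\to0$ on the circle, with all derivatives. Hence
$$L^{-2}\langle\log\mathsf e_u,\xi_\rho\rangle\to\langle u,\xi\rangle\quad\text{whenever }\xi_\rho/L\to\xi\text{ in }L^2. \tag{4}$$

Let $\omega=e^{2\pi\mathrm i/n}$ and $\mathcal T\subset\{0,\dots,n-1\}$. We say that $\mathcal T$ has *density* $\sigma$ if $n^{-1}\sum_{t\in\mathcal T}\delta_{t/n}\to\sigma\,d\theta$ weakly as $n\to\infty$. In that case
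$$n^{-2}\sum_{s\ne t\in\mathcal T}\log|\omega^s-\omega^t|\to\iint\log|z-z'|\,\sigma(z)\sigma(z')=-\|\sigma\|_-^2. \tag{5}$$
The terms near the diagonal are uniformly small because the points lie on a grid.

### B. Block Toeplitz Determinants

A *symbol* is a rational $d\times d$ matrix function $W$ that is finite and positive definite on the circle. Its eigenvalues are $\lambda_1(W)\ge\dots\ge\lambda_d(W)$. Let $D_k(W)$ be the log-determinant, in the monomial basis, of the form $\int p^*Wp$ on $\mathcal P_k^d$. A square polynomial matrix is *stable* if it is invertible on the closed unit disc.

We use two classical facts.

- *Fejér–Riesz theorem* [12]. A positive definite matrix trigonometric polynomial equals $AA^*$ with $A$ stable.
- *Bernstein–Szegő extension* [13]. A positive definite form on $\mathcal P_{Q+1}^d$ with a block Toeplitz Gram matrix equals $\int\|A^{-1}p\|^2$ for a stable $A$ of degree at most $Q$.

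The quantity $\mathcal E$ below is the logarithm of the Szegő–Widom constant [14]. The properties we need are proved in Appendix A.

**Lemma 1.** *Let $W,W_1,W_2$ be $d\times d$ symbols.*

1. *As $k$ grows, $D_k(W)-k\int\log\det W$ increases from $0$ to a finite limit $\mathcal E(W)$. If $W=(AA^*)^{-1}$ with $A$ stable of degree at most $Q$, the limit is reached at $k=Q$.*
2. *For a scalar symbol $e^u$,*
$$\mathcal E(e^uW)=\mathcal E(W)+2\langle u,\log\det W\rangle+d\|u\|_+^2.$$
3. *Passing to a principal submatrix does not increase $\mathcal E$, and*
$$\mathcal E(W_1+W_2)+\mathcal E\big((W_1^{-1}+W_2^{-1})^{-1}\big)\le\mathcal E(W_1)+\mathcal E(W_2).$$
4. *There are functions $a_j$, differing from $\log\lambda_j(W)$ by at most a constant depending only on $d$, with $\sum_j\|a_j\|_+^2\le\mathcal E(W)$.*
5. *Let $W\succeq I$. Let $\hat P$ be a $d\times d$ polynomial matrix of degree at most $Q$, with singular values in $[1,3]$ on the closed disc. Then*
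$$\mathcal E(\hat P^*W\hat P)\le\mathcal E(W)+Q\int\log\det W+dQ\log10.$$

## III. Symmetry and Generalized Rank

### A. Symmetry Properties

Regard $n$ consecutive inputs as the rows $x_0,\dots,x_{n-1}$ of a matrix $X$. Multiplying $X$ by a diagonal matrix multiplies the noiseless output by the same matrix. Let $\Omega=\operatorname{diag}(\omega^t)$. In place of the dimension of the column space of $X$, we use the volume spanned by a segment of its orbit under $\Omega$.

**Definition 1.** The *generalized rank* of an $n\times d$ matrix $X$ is
$$f_X(k)=\log\det(I+\Phi\Phi^*),\qquad \Phi=\Phi_k(X)=[X,\Omega X,\dots,\Omega^{k-1}X].$$
Equivalently, $f_X(k)$ is the log-determinant on $\mathcal P_k^d$ of the form
$$\|p\|_X^2=\int\|p\|^2+\sum_t|x_t\,p(\omega^t)|^2.$$

**Lemma 2.**

1. *For diagonal $V$, $f_{VX}(k)\le f_X(k)+\sum_t\log^+|V_{tt}|^2$.*
2. *$f_X(k)$ is at most the sum of the generalized ranks of the columns of $X$, and $0\le f_X(k+1)-f_X(k)\le d\log(1+\|X\|_F^2)$.*
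3. *The function $\zeta\mapsto f_{X+\zeta X'}(k)$ is subharmonic on $\mathbb C$.*

*Proof.* The determinant is the sum of the principal minors of $\Phi\Phi^*$, and $\Phi_k(VX)=V\Phi_k(X)$. This gives 1). Fischer's and Hadamard's inequalities for $I+\Phi^*\Phi$ give 2). By the Cauchy–Binet formula, the determinant in 3) is a sum of squared moduli of polynomials in $\zeta$. ∎

### B. Reduction to Blocks of Logarithmic Length

Fix a large integer $g$ and put $K=g^2$. Let $n$ be the least multiple of $(N!)^3$ exceeding $KL$, and let $\kappa=n/N$. We let $\rho\to\infty$ first and $g\to\infty$ afterwards.

A quantity is *negligible* if its ratio to $nL$ vanishes in this iterated limit. The signs $\lesssim$ and $\gtrsim$ denote inequalities up to negligible terms. The symbols $O$ and $o$ refer to fixed $g$, so $O(n\log n)$ and $o(L^2)$ are negligible.

From now on $X$ and $Y$ denote one block of length $n$. The next lemma, proved in Appendix B, compares the fading with two polynomial models. It concerns the spectrum $S+\rho^{-2}$, whose capacity differs from $C(\rho)$ by $O(1)$.

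**Lemma 3.** *There are integers $Q'<\mu n<Q$ such that $(Q-Q')L$ is negligible and $Q/n$ has a limit $\mu'\ge\mu$. There are also constants $b_t,b'_t$ of modulus at most one, with $\sum_t\log|b_tb'_t|$ negligible, such that the following hold.*

1. *We have $b_tY_t=X_tP(\omega^t)+Z'_t$. Here $P$ is a random polynomial matrix of degree at most $Q$, independent of $X$. Its coefficients, and $Z'_t$ given $X$, have second moments $O(1)$.*
2. *We have $H=H'+H''$ with independent summands. The process $H'$ is i.i.d. across blocks, and $H'_t=b'_tP'(\omega^t)$, where $P'$ has degree $Q'$ and i.i.d. $\mathcal{CN}(0,1)$ coefficients.*

*Moreover, with the supremum over all peak-limited laws of $X$,*
$$nC(\rho)\lesssim\sup\big[h(Y)-N\,\mathbb Ef_X(Q)\big], \tag{6}$$
*and for each such law,*
$$nC(\rho)\gtrsim\inf_{\mathbf H}h(Y\mid H''=\mathbf H)-N\,\mathbb Ef_X(Q). \tag{7}$$

### C. Bounding Entropy by Rank

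In [1], the output entropy is bounded by counting the matrices of each orbit. The following theorem is analogous to that count. Its first step is a duality bound of the kind used in [15].

**Theorem 1.** *Let $Y$ be any random $n\times N$ matrix with a density and with $\mathbb E\|Y_t\|^2\le\rho^c$, where $c\ge1$ is fixed. Then*
$$h(Y)\le N\,\mathbb Ef_Y(\kappa)+o(L^2).$$

*Proof.* Put $\varepsilon=\rho^{-c}$. Let $\mathcal S$ contain each $t$ independently with probability $1/N$, independently of $Y$. For fixed $Y$ and $\mathcal S$, take an auxiliary $p\in\mathcal P_\kappa^N$ with i.i.d. $\mathcal{CN}(0,1)$ coefficients. Consider the observations
$$o_t=Y_t\,p(\omega^t)+\mathcal{CN}(0,1),\qquad o'_t=p(\omega^t)+\mathcal{CN}(0,\varepsilon I),$$
with independent noises.

Let $\Psi_t$ be the log-determinant of the joint covariance of $(o_s)_{s<t}$ and $(o'_s)_{s\in\mathcal S,\,s\ge t}$. Let $\Sigma_t$ be the covariance of $p(\omega^t)$ given $(o_s)_{s<t}$ and $(o'_s)_{s\in\mathcal S,\,s>t}$. Then $\Sigma_t\preceq\kappa I$, $\Psi_n=f_Y(\kappa)$, and
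$$\Psi_{t+1}-\Psi_t=\log(1+Y_t\Sigma_tY_t^*)-\mathbf 1_{t\in\mathcal S}\log\det(\Sigma_t+\varepsilon I). \tag{8}$$

The matrix $\Sigma_t$ depends only on $Y_0,\dots,Y_{t-1}$ and the part of $\mathcal S$ after $t$. Bound the conditional entropy of $Y_t$ by its cross-entropy with the density proportional to
$$\big(1+y(\Sigma_t+\varepsilon I)y^*\big)^{-N-1/L}.$$
The integral of this function is at most $\pi^NL/\det(\Sigma_t+\varepsilon I)$. Since $\varepsilon\,\mathbb E\|Y_t\|^2\le1$, Jensen's inequality gives
$$h(Y_t\mid Y_0^{t-1})\le\mathbb E\big[N\log(1+Y_t\Sigma_tY_t^*)-\log\det(\Sigma_t+\varepsilon I)\big]+O(\log L).$$
The event $t\in\mathcal S$ is independent of $\Sigma_t$. So by (8), the expectation equals $N\,\mathbb E(\Psi_{t+1}-\Psi_t)$. Summing over $t$, it remains to show $\mathbb E\Psi_0\ge-o(L^2)$.

We have $\Psi_0=N\log\det(\varepsilon I+VV^*)$ with $V=(\omega^{sj})_{s\in\mathcal S,\,j<\kappa}$. Append the next $(|\mathcal S|-\kappa)^+$ columns to $V$. Each multiplies the determinant by at most $1+n/\varepsilon$. The Cauchy–Binet formula then yields
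$$\Psi_0/N\ge\sum_{s\ne t\in\mathcal S}\log|\omega^s-\omega^t|-(|\mathcal S|-\kappa)^+\log(1+n/\varepsilon).$$
The sum has mean $N^{-2}n\log n\ge0$, and $\mathbb E(|\mathcal S|-\kappa)^+\le\sqrt n$. ∎

## IV. Upper Bounds on the Pre-Log

A diagonal row operation changes $h(Y)$ by a known amount. We may therefore apply Theorem 1 at a point of the orbit of $Y$ chosen to suit the input.

**Theorem 2.** *For all $M$, $N$ and $\mu$,*
$$\Pi\le\min\Big\{M,\ \frac N{1+N\mu}\Big\}. \tag{9}$$
*For every integer $m$ with $0\le m<N$ and $m(N-m)\le N$,*
$$\Pi\le\max\{m,\ N(1-(m+1)\mu)\}. \tag{10}$$

*Proof.* Revealing $H$ to the receiver gives $\Pi\le M$. Let $B$ denote either $N/(1+N\mu)$ or the right side of (10). Adding transmit antennas cannot reduce capacity, so assume $M>N$.

Let $\tau$ and $u$ be real trigonometric polynomials with $v=u-\tau\ge0$, and put $V=\operatorname{diag}(\rho^{v(t/n)/2})$. Write $X\circ P$ for the matrix with rows $x_tP(\omega^t)$. Define
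$$\Gamma_X(\tau,u)=N\Big[\sup_{P,Z}f_{V(X\circ P+Z)}(\kappa)-nL\int v-f_X(Q)\Big].$$
Here $P$ ranges over the $M\times N$ polynomial matrices of degree at most $Q$ and norm at most one on the circle. The rows of $Z$ have norm at most one.

The two claims below are proved in Appendix C. The first describes an arbitrary input by $M$ limiting power profiles.

**Claim 1.** *Every sequence of peak-limited matrices $X$, with $\rho\to\infty$, has a subsequence with the following property. There are functions $1\ge\alpha_1\ge\dots\ge\alpha_M\ge0$ in $\mathcal H$ such that, for each fixed pair $(\tau,u)$ as above,*
$$\limsup L^{-2}\Gamma_X(\tau,u)\le\mathcal F(\tau,u).$$
*With $s=\sum_{j\le M}(\alpha_j-\tau)^+$, $s_N=\sum_{j\le N}(\alpha_j-\tau)^+$ and $c_j=\min\{\alpha_j,\tau\}$, the right side is*
$$\mathcal F=K\int\Big(s_N+N\tau-N\mu'\sum_jc_j\Big)+N\Big(2\langle u,s_N\rangle+N\|u\|_+^2-2\langle\tau,s\rangle-\sum_j\|c_j\|_+^2\Big).$$

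**Claim 2.** *For any such functions $\alpha_j$, the infimum of $\mathcal F$ over the pairs with rational coefficients is at most $KB$.*

Fix $\epsilon>0$ and enumerate the pairs with rational coefficients. There is an integer $i_0$ such that, for all large $\rho$, every $X$ satisfies
$$\Gamma_X(\tau,u)\le(B+\epsilon)nL \tag{11}$$
for one of the first $i_0$ pairs. Otherwise there would be a sequence of inputs on which each pair eventually fails, contrary to the two claims.

For a random input, choose the first pair satisfying (11). Its index has entropy at most $\log i_0$. Let $Y^\circ$ have rows $b_tY_t$. Condition on the index, change variables, and apply Theorem 1:
$$h(Y)\lesssim h(VY^\circ)-NnL\,\mathbb E\!\int v\lesssim N\,\mathbb E\Big[f_{VY^\circ}(\kappa)-nL\int v\Big].$$

By Lemma 3, $Y^\circ=X\circ P+Z'$. Divide $P$ and $Z'$ by $1+\|P\|_\infty+\max_t\|Z'_t\|$. The logarithm of this factor has mean $O(\log n)$, so by Lemma 2 the division changes the bound by $O(n\log n)$. Therefore
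$$h(Y)-N\,\mathbb Ef_X(Q)\lesssim(B+\epsilon)nL,$$
uniformly over input laws. Now (6) gives $\Pi\le B+\epsilon$. ∎

## V. Lower Bounds on the Pre-Log

We use inputs $X_{tj}=\sqrt{\rho/M}\,x_{tj}$ with $x_{tj}=\epsilon_{tj}\xi_{tj}$. The gains $\epsilon_{tj}\in[0,1]$ are fixed, and the $\xi_{tj}$ are i.i.d. uniform on the unit disc.

### A. Inputs with Constant Powers

The next lemma follows the Jacobian method of [8], [10], including the use of Bézout's theorem in [10]. Its constants must be controlled here because $n$ grows with $\rho$.

**Lemma 4.** *Let $\Theta_t$ be fixed $N\times N$ matrices with $\|\Theta_t\|,\|\Theta_t^{-1}\|=O(1)$. Select $D$ coordinates of $(x_tP'(\omega^t)\Theta_t)_t$. Let $\mathcal J$ be their derivative with respect to $\xi$ and the coefficients of $P'$, at some point whose coordinates are $O(1)$. Then*
$$\inf_{\mathbf H}h(Y\mid H''=\mathbf H)\gtrsim DL+\log\det\mathcal J\mathcal J^*.$$

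*Proof.* Assume the determinant is nonzero. There are $O(n)$ variables, and every $D\times D$ minor of the derivative is a homogeneous polynomial of degree $D$. By the Cauchy–Binet formula, one minor has a coefficient $c_\alpha$ with $|c_\alpha|^2\ge e^{-O(n)}\det\mathcal J\mathcal J^*$.

Let $J$ be the corresponding minor for the map $(x_t(P'(\omega^t)+\mathbf H_t/b'_t)\Theta_t)_t$. The shift does not affect the terms of degree $D$, so $c_\alpha$ is also a coefficient of $J$.

Mahler's inequality [16] bounds $|c_\alpha|$ by $\prod_i\binom D{\alpha_i}\le D^D$ times the geometric mean of $|J|$ on the unit torus. Our variables are independent and circularly symmetric, with finite logarithmic moments. Conditioning on their moduli gives
$$\mathbb E\log|J|^2\ge\log|c_\alpha|^2-O(n\log n).$$

Fix the variables that do not index the columns of $J$. The remaining map $\mathbb C^D\to\mathbb C^D$ is quadratic, so by Bézout's theorem each point has at most $2^D$ nonsingular preimages. By the change-of-variables formula, its output has conditional entropy at least $\mathbb E\log|J|^2-O(n)$.

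Restoring the factors $b'_t\sqrt{\rho/M}$ adds $DL$, up to a negligible term. Adding noise cannot decrease entropy, and the noise in the unselected coordinates contributes at least $-O(n)$. ∎

We next construct a point at which the derivative can be computed. Fix $1\le m<N$ and put $r=N-m$. Identify $\mathbb C^{1\times N}$ with the forms of degree $N-1$ in two variables $s_0,s_1$.

Let $R(\zeta)$ be the $N\times r$ matrix sending a form to its $r$ partial derivatives of order $r-1$ at $(\zeta,1)$. It has degree $m$ in $\zeta$. By Euler's identity, its kernel consists of the multiples of $(s_0-\zeta s_1)^r$. Let $P_0(\zeta)$ have the rows
$$s_0^{j-1}s_1^{m-j}(s_0-\zeta s_1)^r,\qquad 1\le j\le m,$$
which form a basis of this kernel.

The map $p\mapsto pR$ from $\mathcal P_r^{1\times N}$ to $\mathcal P_N^{1\times r}$ is injective, because a nonzero multiple of $(s_0-\zeta s_1)^r$ has degree at least $r$ in $\zeta$. Comparing dimensions shows that it is bijective.

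Put $a=\lfloor Q'/r\rfloor$ and $\ell=aN$, and substitute $\zeta=z^a$. Grouping exponents modulo $a$ gives a bijection
$$\mathcal P_{ar}^{1\times N}\to\mathcal P_\ell^{1\times r},\qquad p(z)\mapsto p(z)R(z^a), \tag{12}$$
whose inverse has norm $O(1)$. In the iterated limit, $\ell/n\to N\mu/r$.

Take $P_0(z^a)$ as the first $m$ rows of $P'$. Take $\Theta_t=[P_0^+,R](\omega^{at})$, where $P_0^+$ is the pseudoinverse. These matrices and their inverses are bounded, by compactness of the circle.

Give the first $m$ antennas gain one. The columns of $\mathcal J$ for $\xi_{t1},\dots,\xi_{tm}$ are then unit vectors, covering the first $m$ coordinates at time $t$. Deleting such a column together with its row cannot increase $\det\mathcal J\mathcal J^*$. By (12), and at a cost of $O(n)$ in the log-determinant, the variations of $P'$ act on the other $r$ coordinates as
$$(p_j)_j\mapsto\Big(\sum_jx_{tj}\,p_j(\omega^t)\Big)_t,\qquad p_j\in\mathcal P_\ell^{1\times r}. \tag{13}$$

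Finally, let $V_{\mathcal T}=(\omega^{tj})_{t\in\mathcal T,\,j<\ell}$. If $|\mathcal T|\le\ell$ and $\mathcal T$ has density $\sigma$, the Cauchy–Binet formula and (5) give
$$\log\det V_{\mathcal T}V_{\mathcal T}^*\ge-n^2\|\sigma\|_-^2-o(L^2). \tag{14}$$

**Theorem 3.** *For all $M$, $N$ and $\mu$, $\Pi\ge\Pi_0$.*

*Proof.* Use $m$ antennas with gain one. By Lemma 2, $f_X(Q)\lesssim m\mu nL$. If $m=N$, apply Lemma 4 with $D=Nn$, taking the active rows of $P'$ to be the identity matrix.

If $m<N$, use the point above, with $\xi_t$ equal to the $j$th unit vector for $t\equiv j\pmod m$. Then (13) splits into $mr$ Vandermonde blocks. Keep $\min\{\ell,n/m\}$ evenly spread rows of each block. Their densities are constant, so (14) gives $\log\det\mathcal J\mathcal J^*\ge-o(L^2)$, with $D=mn+mr\min\{\ell,n/m\}$.

In both cases $D/n\to\min\{N,m+Nm\mu\}$. The theorem follows from Lemma 4 and (7). ∎

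### B. Inputs with One Modulated Power

Suppose that $m$ antennas leave some of the receiver's equations unused, while $m+1$ antennas create too many unknowns. We let the power of antenna $m+1$ rise and fall. Its weak phases then supply information about the fading during its strong phases.

**Theorem 4.** *Let $1\le m<\min\{M,N\}$ and $\mu>\frac1{m+1}-\frac1N$. Let $\varphi$ be a trigonometric polynomial with $0\le\varphi\le1$. Let $\sigma$ be measurable, with*
$$0\le\sigma\le\frac N{m+1},\qquad \int\sigma\ge N-m-Nm\mu.$$
*Then*
$$\Pi\ge N(1-(m+1)\mu)+\int(N\mu-\sigma)\varphi-2\sqrt{\frac N{m(N-m)}}\;\|\varphi\|_+\|\sigma\|_-. \tag{15}$$

*Proof.* The condition on $\mu$ is equivalent to $N-m-Nm\mu<N/(m+1)$. After mixing $\sigma$ slightly with the constant $N/(m+1)$, we may assume that the inequality for $\int\sigma$ is strict.

Give antennas $1,\dots,m$ gain one, and antenna $m+1$ the gain $\epsilon_t=\rho^{-\varphi(t/n)/2}$. The other antennas are silent.

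We first bound the generalized rank of the input. For column $m+1$ of $X$, the form in Definition 1 is at most $n^{O(1)}\int\mathsf e_{1-\varphi}|p|^2$ on $\mathcal P_Q$. This follows by applying $\|q\|_\infty^2\le(1+\deg q)\int|q|^2$ to $q=q_{1-\varphi}\,p$. Lemmas 1 and 2 then give
$$f_X(Q)\lesssim\mu nL\Big(m+1-\int\varphi\Big)+L^2\|\varphi\|_+^2. \tag{16}$$

We now apply Lemma 4 with all $Nn$ coordinates. Put $d=n/((m+1)r)$ and
$$\mathbf v(z)=(1,z^d,\dots,z^{(r-1)d}).$$
The condition on $\mu$ gives $(r-1)d<\ell$ for large $g$. By (12), we can choose row $m+1$ of $P'$ to have image $\mathbf v$. The variation of $\xi_{t,m+1}$ then adds a multiple of $\epsilon_t\mathbf v(\omega^t)$ to the $t$th entry of (13). As $t$ runs through the class $j$ modulo $m+1$, the vector $\mathbf v(\omega^t)$ cycles through an orthogonal basis $\mathcal B_j$ of $\mathbb C^r$.

Divide the block into frames of length $m(m+1)r$. Mark some frames *active*, so that the active times have density $(m+1)\sigma/N$. Evaluate the derivative at the following point.

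- In an active frame, $\xi_t$ is the $j$th unit vector, where $j\equiv t\pmod{m+1}$ and $1\le j\le m+1$.
- In any other frame, $\xi_t$ is the $j$th unit vector, where $j\equiv t\pmod m$ and $1\le j\le m$.

Express $p_j$, and the outputs at the times assigned to $j$, in the basis $\mathcal B_j$. At an active time, the column of $\xi_{t,m+1}$ is $\epsilon_t$ times a unit vector. Remove these columns and their rows, recording the factors $\epsilon_t$. Discard the columns of $\xi_{t,m+1}$ at the other times.

What remains is block diagonal. It has one Vandermonde block $V_{\mathcal T_{ji}}$ for each $j\le m+1$ and each coordinate $i\le r$. The rows of the blocks with $j=m+1$ carry the additional factors $\epsilon_t$. There are three contributions to $\log\det\mathcal J\mathcal J^*$.

*Blocks with $j\le m$.* The set $\mathcal T_{ji}$ has $m(r-1)$ points in an active frame and $(m+1)r$ points in any other frame. These numbers differ by $N$, so the set has density $1/m-\sigma/(mr)$. The condition on $\int\sigma$ gives $|\mathcal T_{ji}|\le\ell$ for large $g$. By (14), these $mr$ blocks contribute at least $-n^2\|\sigma\|_-^2/(mr)-o(L^2)$.

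*Blocks with $j=m+1$.* The set $\mathcal T_{ji}$ lies in the periodic set obtained by making every frame active. That set has constant density and $(r-1)d<\ell$ points. Deleting a row divides a Gram determinant by at most $\ell$. So by (14), these blocks contribute at least $-o(L^2)$.

*Factors $\epsilon_t$.* Each active frame contains $m(m+1)r+mr(r-1)=mrN$ such factors, or $N/(m+1)$ per symbol. They contribute $-nL\int\sigma\varphi+o(L^2)$.

Combining these estimates with Lemma 4, (7) and (16), we obtain
$$nC(\rho)\gtrsim nL\Big[N(1-(m+1)\mu)+\int(N\mu-\sigma)\varphi-\frac NK\|\varphi\|_+^2-\frac K{mr}\|\sigma\|_-^2\Big].$$
The error terms that depend on $\varphi$ and $\sigma$ are $o(L^2)$ for fixed $g$. We may therefore replace the two functions by $\varphi(k\theta)$ and $\sigma(k\theta)$, where $k=\lceil\lambda K\rceil$ and $\lambda>0$. As $g\to\infty$, the last two terms tend to
$$-\lambda N\|\varphi\|_+^2-\frac{\|\sigma\|_-^2}{\lambda mr}.$$
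Optimizing over $\lambda$ gives (15). ∎

## VI. Pre-Log vs Dimension Counting

Put $x=N/(1+N\mu)$ and $m^*=\lfloor x\rfloor$. Since $m\le N(1-m\mu)$ exactly when $m\le x$,
$$\Pi_0=\begin{cases}M,&M\le m^*,\\ \max\{m^*,\,N(1-(m^*+1)\mu)\},&M>m^*.\end{cases} \tag{17}$$
Theorems 2 and 3 therefore give, for all parameters,
$$\min\{M,\lfloor x\rfloor\}\le\Pi\le\min\{M,x\}.$$

### A. When the Count Is Exact

**Theorem 5.** *The equality $\Pi=\Pi_0$ holds for every $\mu\in(0,1)$ if and only if $M\le2$ or $N\le4$. More precisely:*

1. *If $M\le m^*$ or $m^*(N-m^*)\le N$, then $\Pi=\Pi_0$.*
2. *Let $m<M$ satisfy $m(N-m)>N$. At $\mu=\frac{N-m}{N(m+1)}$ we have $\Pi_0=m$, while*
$$\Pi\ge m+\frac{\min\{m,N-m\}}{4(m+1)}\left(1-\sqrt{\frac N{m(N-m)}}\right).$$
*The inequality $\Pi>\Pi_0$ persists on an open interval around this bandwidth.*

*Proof.* Part 1) follows from (17) and Theorems 2 and 3.

At the bandwidth in 2), $N(1-(m+1)\mu)=m$ and $N-m-Nm\mu=N\mu=(N-m)/(m+1)$. Apply Theorem 4 with
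$$\varphi=\frac{1+\cos2\pi\theta}2,\qquad \sigma=N\mu-\beta\cos2\pi\theta,\qquad \beta=\frac{\min\{m,N-m\}}{m+1}.$$
Then $\int(N\mu-\sigma)\varphi=\beta/4$, $\|\varphi\|_+=1/4$ and $\|\sigma\|_-=\beta/2$, which gives the bound. After a slight mixing with $N/(m+1)$, the same $\sigma$ is admissible at all nearby bandwidths. The last assertion of 2) follows because (15) and $\Pi_0$ are continuous in $\mu$.

If $N\le4$, then $m(N-m)\le N$ for every $m$. If $M\le2$ and $M>m^*$, then $m^*\le1$. So 1) covers all bandwidths in both cases. If $M\ge3$ and $N\ge5$, then 2) applies with $m=2$. ∎

*Example 1.* For $N=4$ and any $M\ge4$, the pre-log is as follows.

| $\mu$ | $(0,\frac1{16}]$ | $[\frac1{16},\frac1{12}]$ | $[\frac1{12},\frac16]$ | $[\frac16,\frac14]$ | $[\frac14,\frac38]$ | $[\frac38,\frac34]$ | $[\frac34,1)$ |
|---|---|---|---|---|---|---|---|
| $\Pi$ | $4-16\mu$ | $3$ | $4-12\mu$ | $2$ | $4-8\mu$ | $1$ | $4-4\mu$ |

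At $\mu=1/5$ the pre-log is $2$, whereas the bound of [5] with the best number of antennas is $1.2$. ◇

*Example 2.* The smallest array for which the count fails has $M=3$ and $N=5$. At $\mu=1/5$, both two and three active antennas give the value $2$ in (2). Modulating the third antenna gives $\Pi\ge2+(1-\sqrt{5/6})/6>2.014$. ◇

### B. Large Arrays

The count (2) stays a constant distance below $x$ for many bandwidths, however large the array is. Power modulation closes this gap.

**Theorem 6.** *Let $N\to\infty$ with $N\mu$ in a fixed compact subset of $(0,\infty)$. Then, uniformly in $M$,*
$$\Pi=\min\Big\{M,\ \frac N{1+N\mu}\Big\}-O\Big(\sqrt{\frac{\log N}N}\Big).$$

*Proof.* The upper bound is (9), and the case $M\le m^*$ follows from Theorem 5. Otherwise apply Theorem 4 with $m=m^*$. Both $m$ and $N-m$ are of order $N$.

Take $\sigma=\frac N{m+1}\mathbf 1_I$, where $I$ is an arc of length
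$$|I|=\frac{(m+1)(N-m-Nm\mu)}N=x-m+O(1/N).$$
Let $\varphi$ be the Fejér mean of order $N$ of $1-\mathbf 1_I$. Then
$$\int\varphi=1-|I|,\quad \int\sigma\varphi=O\Big(\frac{\log N}N\Big),\quad \|\varphi\|_+^2=O(\log N),\quad \|\sigma\|_-=O(1).$$
Up to the stated error, the right side of (15) is $N-N\mu(m+|I|)$. This equals $x+O(1/N)$. ∎

## VII. Concluding Remarks

We determined the pre-log of the band-limited noncoherent MIMO channel at every bandwidth for arrays with at most two transmit antennas or at most four receive antennas. These are exactly the arrays for which dimension counting is always correct. Every other array gains, at some bandwidths, from power variations on the time scale $\log\rho$.

The exact value remains open when $x$ is not an integer, $N\ge5$ and $2\le m^*\le\min\{M-1,N-2\}$. In that range our bounds differ by less than one, and their difference vanishes in the limit of Theorem 6.

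## Appendix A: Proof of Lemma 1

By the Fejér–Riesz theorem, $W=|q|^2(AA^*)^{-1}$ for a stable scalar $q$ and a stable $A$. Thus $W=F^*F$, where $F=qA^{-1}$ and its inverse are analytic on the closed disc.

For $|\alpha|<1$, define $\Lambda_k$ by
$$y^*\Lambda_ky=\min\Big\{\int\|Fp\|^2:\ \deg p\le k,\ p(\alpha)=y\Big\}.$$
The polynomials $1$ and $(z-\alpha)z^j$, $j<k$, form a unimodular basis of $\mathcal P_{k+1}$. Taking a Schur complement gives
$$D_{k+1}(W)=D_k(|z-\alpha|^2W)+\log\det\Lambda_k. \tag{18}$$
The functions $Fp$ are dense in the Hardy space. Hence $\Lambda_k$ decreases to $(1-|\alpha|^2)F(\alpha)^*F(\alpha)$. Also, $\log|\det F(\alpha)|^2$ is the Poisson integral of $\log\det W$ at $\alpha$.

Taking $\alpha=0$ proves the monotonicity in 1). If $F^{-1}=A$ has degree at most $Q$, the minimizer $AA(0)^{-1}y$ is admissible for all $k\ge Q$. This proves the second assertion of 1).

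For $u=\log|z-\alpha|^2$, we have $\|u\|_+^2=-\log(1-|\alpha|^2)$. Moreover, $2\langle u,\xi\rangle$ equals $\int\xi$ minus the Poisson integral of $\xi$ at $\alpha$. Letting $k\to\infty$ in (18) proves 2) for this $u$. Every scalar symbol is a constant times a ratio of products of such factors. So 2) holds in general, and $\mathcal E$ is finite.

Partition $W$ into blocks, and let $W/W_{11}$ be the Schur complement. Minimizing $\int p^*Wp$ over polynomial first components gives at least the pointwise minimum. Hence $D_k(W)\ge D_k(W_{11})+D_k(W/W_{11})$, and
$$\mathcal E(W)\ge\mathcal E(W_{11})+\mathcal E(W/W_{11}). \tag{19}$$
This gives the first part of 3). For the second, apply (19) to
$$\begin{bmatrix}W_1+W_2&W_2\\W_2&W_2\end{bmatrix}.$$
This symbol is congruent to $\operatorname{diag}(W_1,W_2)$ by a constant matrix, and such a congruence preserves $\mathcal E$.

For 4), let $U$ be a Haar unitary matrix and let $U_j$ consist of its first $j$ columns. Then
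$$\mathbb E\log\det(U_j^*WU_j)=\sum_{i\le j}\log\lambda_i(W)+O(1). \tag{20}$$
Indeed, the determinant is at most $\lambda_1\cdots\lambda_j$. It is at least this product times the squared modulus of a $j\times j$ minor of a Haar unitary matrix, whose logarithm is integrable.

Let $w_j$ be the ratios of successive leading principal minors of $U^*WU$. By (19) and 2), $\mathcal E(W)\ge\sum_j\|\log w_j\|_+^2$. Take $a_j=\mathbb E\log w_j$ and use convexity.

For 5), let $T$ be the matrix of multiplication by $\hat P$ from $\mathcal P_k^d$ to $\mathcal P_{k+Q}^d$. Since $W\succeq I$,
$$D_k(\hat P^*W\hat P)\le D_{k+Q}(W)+\log\det T^*T.$$
The first $kd$ rows of $T$ form a block triangular matrix with determinant $(\det\hat P(0))^k$. Its inverse is a compression of multiplication by $\hat P^{-1}$, so has norm at most one. The other $dQ$ rows form a matrix of norm at most three. Thus
$$\log\det T^*T\le k\int\log|\det\hat P|^2+dQ\log10.$$
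Let $k\to\infty$. ∎

## Appendix B: Proof of Lemma 3

Let $Z$ be standard Gaussian noise in $\mathbb C^d$, independent of $(U,U')$. Split $Z$ into two independent halves, and add one to $U'$ and one to $U-U'$. Data processing gives
$$h(U+Z)\le h(U'+Z)+d\log\big(2+4\,\mathbb E\|U-U'\|^2/d\big).$$
Apply this to both $h(Y)$ and $h(Y\mid X)$, in both directions. It shows that adding white fading of variance $\rho^{-2}$ changes $C(\rho)$ by $O(1)$. After modulating the input, we may take the band to be $[0,\mu]$.

Let $w$ be the convolution of the indicator of an interval with $\lceil L\rceil$ copies of the uniform distribution on $\{0,\dots,g-1\}$. Choose the interval so that $w$ has support $\{0,\dots,n-1\}$. On this support $g^{-\lceil L\rceil}\le w_t\le1$, and $w_t=1$ at all but $2g\lceil L\rceil$ points. So $\sum_t\log w_t$ is negligible.

Put $\eta=2/g$. The Fourier transform satisfies $|\hat w|\le n$ everywhere. At distance at least $\eta$ from zero, $|\hat w|\le n4^{-\lceil L\rceil}\le n/\rho$.

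For 1), expand $w_tH_t$ in the functions $\omega^{jt}$. The $j$th coefficient of each entry has variance
$$n^{-2}\int(S(\theta)+\rho^{-2})\,|\hat w(j/n-\theta)|^2\,d\theta.$$
This is at most $2$. It is at most $2\rho^{-2}$ unless $j$ is congruent to an integer between $-\lceil\eta n\rceil$ and $\lceil(\mu+\eta)n\rceil$. Let $Q$ be the difference of these two endpoints, and let $b_t=w_t\omega^{\lceil\eta n\rceil t}$. The terms in this range form $P$. The other terms, multiplied by $X_t$, have second moment $O(1)$ and are absorbed in $Z'_t$.

For 2), let each entry of $H'$ on each block be
$$n^{-2}w_t\sum_{2\eta n\le j\le(\mu-2\eta)n}\gamma_j\,\omega^{jt},$$
with fresh i.i.d. $\mathcal{CN}(0,1)$ variables $\gamma_j$. This defines $Q'$ and $b'_t$. In the variance of a linear functional of $H'$, enlarge the sum over blocks to a sum over all shifts of $w$. By Parseval's identity, the covariance of $H'$ is dominated by the stationary covariance with spectrum
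$$n^{-4}\sum_j|\hat w(\theta-j/n)|^2.$$
This is at most $1/n$ on $[\eta,\mu-\eta]$ and at most $\rho^{-2}$ elsewhere. It is therefore below $S+\rho^{-2}$ for large $\rho$, and an independent Gaussian remainder $H''$ exists.

To prove (6), bound the total output entropy by the sum over blocks. Bound the entropy given the input from below by also conditioning on $H''$. The blocks then become independent, and each contributes at least $N\,\mathbb Ef_{\operatorname{diag}(b')X}(Q'+1)$. By Lemma 2, this is $\gtrsim N\,\mathbb Ef_X(Q)$.

To prove (7), use inputs that are i.i.d. across blocks. Bound the output entropy from below by conditioning on $H''$, and bound the entropy given the input by the sum over blocks. By 1), each column of $\operatorname{diag}(b)Y$ has conditional covariance at most $O(n)(I+\Phi\Phi^*)$, with $\Phi=\Phi_{Q+1}(X)$. Thus $h(Y\mid X)\lesssim N\,\mathbb Ef_X(Q)$. ∎

Under an average power constraint, reveal the times at which $\|X_t\|^2>\rho L$. This costs at most $\log2$ per symbol. These times have expected fraction at most $1/L$, so by concavity their outputs add at most $(N/L)\log(1+\rho L)=O(1)$ per symbol. The other outputs come from an input of peak power $\rho L$. The capacity therefore lies between $C(\rho)$ and $C(\rho L)+O(1)$.

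## Appendix C: Proof of the Claims in Theorem 2

*Proof of Claim 1.* Apply the Bernstein–Szegő extension to $\|\cdot\|_X$ on $\mathcal P_{Q+1}^M$, and put $W=(AA^*)^{-1}$. By Lemma 1,
$$f_X(Q)=Q\int\log\det W+\mathcal E(W). \tag{21}$$

The symbol $W$ also controls polynomials of higher degree:
$$\|p\|_X^2\le(1+\deg p)\int p^*Wp. \tag{22}$$
Indeed, if $\deg p>Q$, write $p=Ay+zp_1$ with $y=A(0)^{-1}p(0)$. The two terms are orthogonal with respect to $W$, and $\deg p_1<\deg p$. Iterating writes $p$ as an orthogonal sum of at most $1+\deg p$ shifts of polynomials of degree at most $Q$. The two norms agree on each of them, so (22) follows from the Cauchy–Schwarz inequality.

We next extract the profiles. Since $\int\|Ay\|^2\le\|Ay\|_X^2=\|y\|^2$, we have $W\succeq I/(Q+1)$. Also, $\int\operatorname{tr}W\le M+n\rho$. By (21) and Lemma 2, $\mathcal E(W)=O(L^2)$.

The functions $a_j/L$ of Lemma 1-4) are thus bounded in $\mathcal H$. Along a subsequence,
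$$L^{-1}\log\lambda_j(W)\to\alpha_j\in\mathcal H\quad\text{in }L^2.$$
The lower bound on $W$ gives $\alpha_M\ge0$. Markov's inequality for $\operatorname{tr}W$ gives $\alpha_1\le1$.

Fix $(\tau,u)$, and split $W$ at the level $\mathsf e_\tau$:
$$W'=I+W/\mathsf e_\tau,\qquad W''=(W^{-1}+I/\mathsf e_\tau)^{-1}.$$
Their log-eigenvalues, divided by $L$, converge in $L^2$ to $(\alpha_j-\tau)^+$ and $c_j$, respectively. Apply Lemma 1-3) to $W$ and $\mathsf e_\tau I$, followed by Lemma 1-2):
$$\mathcal E(W')+2\langle\log\mathsf e_\tau,\log\det W'\rangle+\mathcal E(W'')\le\mathcal E(W).$$
By (4), Lemma 1-4) and lower semicontinuity,
$$\mathcal E(W')-\mathcal E(W)\le-L^2\Big(2\langle\tau,s\rangle+\sum_j\|c_j\|_+^2\Big)+o(L^2). \tag{23}$$

Now fix $P$ and $Z$. All the remaining estimates are uniform in them. Let $U$ be a Haar unitary $M\times M$ matrix. Put $\hat P=[P,0]+2U$, and let $P_U=P+2U_N$ consist of its first $N$ columns. The singular values of $\hat P$ lie in $[1,3]$ on the closed disc. The law of $U$ is invariant under multiplication by a phase, so Lemma 2-3) gives
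$$f_{V(X\circ P+Z)}(\kappa)\le\mathbb E_Uf_{V(X\circ P_U+Z)}(\kappa).$$

For large $\rho$ we have $1\le\rho^v\le2|q_v|^2$, and $P_U^*P_U\succeq I$. Thus, for $p\in\mathcal P_\kappa^N$,
$$\|p\|^2_{V(X\circ P_U+Z)}\le n^{O(1)}\|q_vP_Up\|_X^2\le n^{O(1)}\int\mathsf e_u\,p^*P_U^*W'P_U\,p.$$
The first step bounds the terms involving $Z$ by the supremum norm of $q_vp$, which has degree $O(n)$. The second uses (22) and $W\preceq\mathsf e_\tau W'$.

Put $\xi_U=\log\det(P_U^*W'P_U)$. Parts 1), 2), 3) and 5) of Lemma 1 now bound $f_{V(X\circ P_U+Z)}(\kappa)$ by
$$\kappa\int(N\log\mathsf e_u+\xi_U)+2\langle\log\mathsf e_u,\xi_U\rangle+N\|\log\mathsf e_u\|_+^2+\mathcal E(W')+Q\int\log\det W'+O(n\log n). \tag{24}$$

At every point of the circle,
$$\mathbb E_U\xi_U=\sum_{j\le N}\log\lambda_j(W')+O(1).$$
The upper bound follows from $\|P_U\|\le3$. For the lower bound, replace $P$ by $\zeta P$. The resulting expectation is subharmonic in $\zeta$ and constant on $|\zeta|=1$, and its value at $\zeta=0$ is given by (20).

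Hence $\mathbb E_U\xi_U/L\to s_N$ in $L^2$. Averaging (24) and using (4) gives
$$f_{V(X\circ P+Z)}(\kappa)\le\mathcal E(W')+L^2\Big[K\int\Big(u+\frac{s_N}N+\mu's\Big)+2\langle u,s_N\rangle+N\|u\|_+^2+o(1)\Big].$$
Subtract $nL\int(u-\tau)$ and (21). Then apply (23) and the identity $\sum_j\alpha_j=s+\sum_jc_j$. The result is $\mathcal F$, after multiplication by $N/L^2$. ∎

*Proof of Claim 2.* When $\tau$ converges in $\mathcal H$, the functions $s$, $s_N$ and $c_j$ converge in $L^2$ and stay bounded in $\mathcal H$. They therefore converge weakly in $\mathcal H$. So $\mathcal F$ is upper semicontinuous on $\mathcal H\times\mathcal H$. It is also unchanged when a constant is added to $u$. It thus suffices to find any $\tau,u\in\mathcal H$ with $\mathcal F\le KB$.

For $B=N/(1+N\mu)$, put $y=\int\sum_j\alpha_j$. Then $\mathcal F(0,0)\le Ky$ and $\mathcal F(1,0)\le KN(1-\mu y)$. The smaller of these is at most $KB$.

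For the bound (10), choose
$$\tau=\max\Big\{\alpha_{N+1},\ \max_{m<j\le N}\frac{\alpha_1+\dots+\alpha_j-m}{j-m}\Big\}.$$
Since $\alpha_1\le1$, we have $\alpha_{N+1}\le\tau\le\alpha_{m+1}$. Thus $s=s_N$, and $c_j=\tau$ for $j\le m+1$. Define
$$\psi=m(1-\tau)-s=\min_{m<j\le N}\big[m+(j-m)\tau-\alpha_1-\dots-\alpha_j\big].$$
Then $\psi\ge0$, and $\psi=0$ wherever $\tau>\alpha_{N+1}$. The integrand in the first term of $\mathcal F$ is at most
$$m(1-\tau)+N(1-(m+1)\mu)\,\tau\le B.$$

Take $u=-s/N$, which minimizes the second term of $\mathcal F$ along the orbit. Substituting $s=m-m\tau-\psi$ shows that this term is at most
$$\big(m(N-m)-N\big)\|\tau\|_+^2+2(N-m)\langle\tau,\psi\rangle-\|\psi\|_+^2-N\sum_{j=m+2}^{N+1}\|c_j\|_+^2. \tag{25}$$

For $j\le N+1$, the nonnegative functions $\tau-c_j$ and $\psi$ have zero product. By (3),
$$2\langle\tau,\psi\rangle\le2\langle c_j,\psi\rangle\le N\|c_j\|_+^2+\|\psi\|_+^2/N.$$
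Sum this over the $N-m$ indices $j$ in (25). It follows that (25) is at most $(m(N-m)-N)\|\tau\|_+^2$, which is nonpositive by hypothesis. ∎
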